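\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\proj}{\mathsf{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title[Approximate kinematic formulae via least squares]
{Gaussian random projections of convex cones: Approximate kinematic formulae via least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

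\begin{abstract}
Let $K\subset\R^n$ and $L\subset\R^m$ be closed convex cones, and let $G$ be an
$m\times n$ standard Gaussian matrix. Han and Ren proved that the event
$L\cap GK\neq\{0\}$ passes from unlikely to likely as the sum of statistical
dimensions $\delta(K)+\delta(L)$ crosses $m$. We give a short proof of their
theorem, and of its counterpart for random pre-images, with an explicit constant.

Both sides of the transition follow from one estimate for the probability that
$GK+L$ is the whole space. For polyhedral cones, the point of $GK+L$ nearest to a
Gaussian vector is a least squares fit, and rotation invariance makes the
directions of the four vectors describing this fit independent and uniform.
The proof uses no Gaussian comparison theorem and no exact kinematic formula.
Its only analytic input is Gaussian concentration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

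\section{Main results}\label{section:main}

\subsection{The problem and a motivating question}

Fix closed convex cones $K\subset\R^n$ and $L\subset\R^m$, and let
$G\in\R^{m\times n}$ have independent $\mathcal N(0,1)$ entries. This note
concerns the random image and pre-image
\[
GK\equiv\{Gx:x\in K\},\qquad G^{-1}L\equiv\{x\in\R^n:Gx\in L\}.
\]
Whether $GK$ meets $L$ outside the origin governs the existence of cone constrained
estimators in linear and logistic regression, and the feasibility of random conic
programs; see \cite[Sections 1 and 2]{HR22}.

The answer is expressed through the \emph{statistical dimension} of \cite{ALMT14},
\[
\delta(K)\equiv\E\norm{\Pi_K(g)}^2,\qquad g\sim\mathcal N(0,I_n),
\]
where $\Pi_K(g)$ is the point of $K$ nearest to $g$. Han and Ren \cite{HR22}
located a phase transition at $\delta(K)+\delta(L)=m$, using the convex Gaussian
min-max theorem. For subspaces the same transition is a dimension count, which
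suggests the following question.

\begin{question}\label{question}
Can the transition for general cones also be obtained by counting dimensions?
\end{question}

\subsection{Some heuristics}

Suppose that $K$ and $L$ are polyhedral, and that a Gaussian vector $\xi$ lies
outside $GK+L$. Its nearest point in $GK+L$ comes from a face of $K$ and a face of
$L$. The residual is orthogonal to the images of both faces, so their dimensions
add up to less than $m$. On the other hand, the projection of a Gaussian vector
onto a cone typically lands in a face whose dimension is close to the statistical
dimension. If faces are selected with the same probabilities in these two
experiments, then $\xi\notin GK+L$ should be rare when $\delta(K)+\delta(L)$ is
well above $m$. Our proof makes this precise.

\subsection{Approximate kinematic formulae: main results}

We measure the distance to the transition by
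\begin{equation}\label{def:Delta}
\Delta(K,L)\equiv\sqrt{\delta(K)}-\sqrt{m-\delta(L)}.
\end{equation}
The following is the main theorem of \cite{HR22} (Theorem 1.1 there), together with
its version for pre-images (Theorem 1.3 there). The unspecified universal constant
of those theorems is replaced by $6$.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ and $L\subset\R^m$ be closed convex cones different from
$\{0\}$, and let $t\geq1$.
\begin{enumerate}
\item If $\Delta(K,L)\leq-6\sqrt t$, then with probability at least $1-e^{-t}$,
\[
L\cap GK=\{0\}\quad\text{and}\quad K\cap G^{-1}L=\{0\}.
\]
\item If $\Delta(K,L)\geq6\sqrt t$, then with probability at least $1-e^{-t}$,
\[
L\cap GK\neq\{0\}\quad\text{and}\quad K\cap G^{-1}L\neq\{0\}.
\]
\end{enumerate}
\end{theorem}

As in \cite{HR22}, the theorem contains the two-sided form of Gordon's escape
theorem for convex cones \cite{Gor88,ALMT14}.

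\begin{corollary}\label{cor:escape}
Let $L\neq\{0\}$ be a closed convex cone in $\R^m$, let $V$ be a uniformly
distributed subspace of $\R^m$ of dimension $\ell\geq1$, and let $t\geq1$.
\begin{enumerate}
\item If $\sqrt\ell\leq\sqrt{m-\delta(L)}-6\sqrt t$, then
$\Prob(L\cap V=\{0\})\geq1-e^{-t}$.
\item If $\sqrt\ell\geq\sqrt{m-\delta(L)}+6\sqrt t$, then
$\Prob(L\cap V\neq\{0\})\geq1-e^{-t}$.
\end{enumerate}
\end{corollary}

\subsection{Organization}

Section \ref{section:overview} compares our argument with earlier ones and records
the textbook facts that it needs. All remaining proofs are in
Section \ref{section:proofs}.

\subsection{Some further notation}

The vectors $g\in\R^n$ and $h,\xi\in\R^m$ are standard Gaussian, and $G,g,h,\xi$
are independent. We write $\norm{\cdot}$ for the Euclidean norm, $\proj_U$ for the
orthogonal projection onto a subspace $U$, and $a_+\equiv\max\{a,0\}$. The polar of
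a cone $C$ is $C^\circ\equiv\{u:\iprod{u}{x}\leq0\text{ for all }x\in C\}$. The
\emph{direction} of a vector $z$ is $z/\norm z$ if $z\neq0$, and $0$ otherwise.

\section{Overview of the proof and preliminaries}\label{section:overview}

\subsection{Brief review of existing proof methods}

The proof in \cite[Section 4]{HR22} bounds the support function of a truncation of
$L\cap GK$ from above and from below, through two different min-max
representations. The upper bound uses Gordon's comparison inequality
\cite{Gor85,Gor88}. The lower bound uses its convex converse \cite{TOH14}, a
regularization of the min-max problem, and a case analysis of the auxiliary problem.

The shortest route that we know how to assemble from the literature goes through
Amelunxen and Lotz \cite[Sections 1.2 and 1.3]{AL14}. They bound the cone restricted
singular value of $G$ by Gordon's inequality, and they show that a primal and a dual
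feasibility problem are exchanged by passing to polar cones and to $-G^\top$. Thus a
one-sided comparison can serve for both regimes; for subspaces see also
\cite[Remark 2.9]{ALMT14}. One could use Khaoulani's comparison inequality for
Lipschitz functions \cite{Kha92} in place of Gordon's. In either case the location
of the threshold is supplied by the comparison theorem.

The method of \cite{ALMT14} for randomly rotated cones rests instead on the exact
kinematic formula and on the concentration of conic intrinsic volumes. It is
connected to Gaussian images by \cite{GKZ19}, where the expected Grassmann angles
of $GK$ are computed.

\subsection{Our method of proof}

We keep the idea of treating both regimes by polarity, and dispense with the
comparison theorem and with the kinematic formula. Their place is taken by the
inequality
\begin{equation}\label{ineq:key}
\Prob(\xi\notin GK+L)\leq2\,\Prob\big(\norm{\Pi_K(g)}\leq\norm{\Pi_{L^\circ}(h)}\big)
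\end{equation}
for polyhedral cones. We prove it by a union bound over pairs of faces, in which
each term is evaluated by symmetry. There is no interpolation, smoothing or min-max
problem, and no angle or intrinsic volume has to be computed. Gaussian concentration
then bounds the right side of \eqref{ineq:key}, and it follows that $GK+L=\R^m$ with
high probability when $\Delta(K,L)$ is large. Each part of Theorem \ref{thm:main} is
a few lines away from this covering property.

The devices behind \eqref{ineq:key} have precedents. Splitting a Gaussian vector
along a face and its normal cone, with chi-distributed lengths, is how McCoy and
Tropp \cite{MT14} prove the conic Steiner formula. Face-by-face invariance arguments
underlie direct proofs of the kinematic formula for randomly rotated polyhedral
cones; see \cite{AL17} and the related \cite{Sch17}. Our contribution is to apply
such an argument to a least squares fit with Gaussian design (Lemma \ref{lem:ls}),
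and to pass from there straight to \eqref{ineq:key}. Unlike Gordon's inequality,
this method needs convexity in both regimes.

\subsection{Some basic convex geometry}

Let $C\subset\R^d$ be a closed convex cone. The map $\Pi_C$ is $1$-Lipschitz, and
\begin{equation}\label{eqn:moreau}
x=\Pi_C(z)\quad\Longleftrightarrow\quad x\in C,\ \ z-x\in C^\circ,\ \
\iprod{x}{z-x}=0.
\end{equation}
Together with $C^{\circ\circ}=C$, this gives Moreau's orthogonal decomposition
$z=\Pi_C(z)+\Pi_{C^\circ}(z)$, and hence $\delta(C)+\delta(C^\circ)=d$.

A cone is \emph{polyhedral} if it is generated by finitely many vectors. Such a cone
$C$ is closed and has finitely many faces, whose relative interiors partition $C$
\cite[Theorems 18.2 and 19.1]{Roc70}. Let $\mathscr F(C)$ be the collection of these
relative interiors. For $F\in\mathscr F(C)$, put $N_F\equiv C^\circ\cap F^\perp$.
Both $F$ and $N_F$ are stable under multiplication by positive scalars. Moreover,
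\begin{equation}\label{eqn:normal}
x\in F,\ \ u\in C^\circ,\ \ \iprod ux=0\quad\Longrightarrow\quad u\in N_F,
\end{equation}
because a linear function that attains its maximum over a relatively open convex set
is constant on that set.

\subsection{Gaussian concentration}

The one inequality that we import is the following; see
\cite[Theorems 3.20 and 5.6]{BLM13}.

\begin{theorem}\label{thm:concentration}
If $Z$ is a standard Gaussian vector and $f$ is a $\sigma$-Lipschitz real function,
then $\var f(Z)\leq\sigma^2$, and
$\Prob\big(f(Z)\leq\E f(Z)-r\big)\leq e^{-r^2/(2\sigma^2)}$ for all $r\geq0$.
\end{theorem}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:escape}}
\label{section:proofs}

\subsection{A covering estimate}

\begin{proposition}\label{prop:cover}
For all closed convex cones $K\subset\R^n$ and $L\subset\R^m$,
\[
\Prob(GK+L\neq\R^m)\leq4\exp\big(-(\Delta(K,L)-1)_+^2/4\big).
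\]
In particular, this probability is at most $4e^{-4t}\leq e^{-t}$ if $t\geq1$ and
$\Delta(K,L)\geq5\sqrt t$.
\end{proposition}

\begin{proof}
(\textbf{Step 1}). We first reduce to polyhedral cones. Let $K_i$ be generated by
the first $i$ points of a dense sequence in $K$, and define $L_i$ likewise. By
dominated convergence, $\delta(K_i)=n-\E\dist^2(g,K_i)\to\delta(K)$, and similarly
$\delta(L_i)\to\delta(L)$. Since $GK_i+L_i\subset GK+L$, we may assume that $K$ and
$L$ are polyhedral. Then so is $C\equiv GK+L$.

If $C\neq\R^m$, then $C\cap(-C)$ is a proper subspace, so $C$ has Gaussian measure
at most $1/2$. Hence
\begin{equation}\label{ineq:half}
\Prob(C\neq\R^m)\leq2\,\Prob(\xi\notin C).
\end{equation}

\smallskip\noindent
(\textbf{Step 2}). Next we cover $\{\xi\notin C\}$ by finitely many events. Let
$F\in\mathscr F(K)$ and $H\in\mathscr F(L)$ have linear spans $U$ and $W$. In
orthonormal bases, $\proj_{W^\perp}G:U\to W^\perp$ is a standard Gaussian matrix, so
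it has full rank almost surely. Discarding a null set, we assume this for all pairs
$(F,H)$.

Call $(F,H)$ \emph{deficient} if $\dim U+\dim W<m$. For a pair that is not
deficient, $GU+W=\R^m$. For a deficient pair, $(x,l)\mapsto Gx+l$ is injective on
$U\times W$, so there is a unique least squares decomposition
\begin{equation}\label{eqn:ls}
\xi=Gx+l+y,\qquad x\in U,\quad l\in W,\quad y\perp GU+W.
\end{equation}
In terms of it, define the event
\[
A_{F,H}\equiv\big\{x\in F,\ \ G^\top y\in N_F,\ \ l\in H,\ \ y\in N_H\big\}.
\]

Suppose that $\xi\notin C$. Write $\Pi_C(\xi)=Gx+l$ with $x\in K$ and $l\in L$, and
let $y\neq0$ be the residual $\xi-\Pi_C(\xi)$. By \eqref{eqn:moreau}, $y\in C^\circ$,
that is, $G^\top y\in K^\circ$ and $y\in L^\circ$. Also by \eqref{eqn:moreau}, the two
non-positive numbers $\iprod{G^\top y}{x}$ and $\iprod yl$ have sum zero, so both
vanish. Choose $F\in\mathscr F(K)$ containing $x$ and $H\in\mathscr F(L)$ containing
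$l$. Then \eqref{eqn:normal} gives $G^\top y\in N_F$ and $y\in N_H$. In particular
$y\perp GU+W$. As $y\neq0$, the pair $(F,H)$ is deficient, $(x,l,y)$ is its
decomposition \eqref{eqn:ls}, and $A_{F,H}$ occurs. Therefore
\begin{equation}\label{ineq:union}
\Prob(\xi\notin C)\leq\sum_{(F,H)\text{ deficient}}\Prob(A_{F,H}).
\end{equation}

\smallskip\noindent
(\textbf{Step 3}). We now prove \eqref{ineq:key}. For a deficient pair, let
\[
B_{F,H}\equiv\big\{\proj_Ug\in F,\ \ \proj_{U^\perp}g\in N_F,\ \
\proj_Wh\in H,\ \ \proj_{W^\perp}h\in N_H\big\}.
\]
The events $A_{F,H}$ and $B_{F,H}$ impose the same conditions on the directions of
four vectors. By Lemma \ref{lem:ls} below, $\Prob(A_{F,H})=\Prob(B_{F,H})$.

The lengths $\norm{\proj_Ug}$ and $\norm{\proj_{W^\perp}h}$ are independent chi
variables, and together they are independent of the directions that determine
$B_{F,H}$. The first has fewer degrees of freedom, since $\dim U<m-\dim W$, so it is
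the smaller one with probability at least $1/2$. On $B_{F,H}$, \eqref{eqn:moreau}
gives
\[
\Pi_K(g)=\proj_Ug\in F,\qquad \Pi_L(h)=\proj_Wh\in H,\qquad
\Pi_{L^\circ}(h)=\proj_{W^\perp}h.
\]
Thus the events $B_{F,H}$ are pairwise disjoint, and with
$D\equiv\norm{\Pi_K(g)}-\norm{\Pi_{L^\circ}(h)}$,
\[
\Prob(A_{F,H})=\Prob(B_{F,H})\leq2\,\Prob\big(B_{F,H}\cap\{D\leq0\}\big).
\]
Summing in \eqref{ineq:union} yields $\Prob(\xi\notin C)\leq2\,\Prob(D\leq0)$, which
is \eqref{ineq:key}.

\smallskip\noindent
(\textbf{Step 4}). The variance bound in Theorem \ref{thm:concentration} gives
$\E\norm{\Pi_K(g)}\geq\sqrt{\delta(K)}-1$, and Jensen's inequality gives
$\E\norm{\Pi_{L^\circ}(h)}\leq\sqrt{m-\delta(L)}$. So $\E D\geq\Delta(K,L)-1$. As $D$
is a $\sqrt2$-Lipschitz function of $(g,h)$, the tail bound in
Theorem \ref{thm:concentration} shows that
\[
\Prob(D\leq0)\leq\exp\big(-(\Delta(K,L)-1)_+^2/4\big).
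\]
Combine this with \eqref{ineq:half} and \eqref{ineq:key}.
\end{proof}

It remains to supply the symmetry property used in Step 3.

\begin{lemma}\label{lem:ls}
Let $U\subset\R^n$ and $W\subset\R^m$ be subspaces with $\dim U+\dim W<m$. Define
$x,l,y$ by \eqref{eqn:ls}, and put $u\equiv G^\top y$. Then the directions of
\[
(x,u,l,y)\qquad\text{and of}\qquad
(\proj_Ug,\proj_{U^\perp}g,\proj_Wh,\proj_{W^\perp}h)
\]
have the same joint law.
\end{lemma}

\begin{proof}
The vectors $x,u,l,y$ lie in $U,U^\perp,W,W^\perp$ respectively. Each is almost
surely non-zero unless its space is $\{0\}$. Indeed, given $G$, the map
$\xi\mapsto(x,l,y)$ is a linear isomorphism onto $U\times W\times(GU+W)^\perp$, and
the last factor is not $\{0\}$. Given $\xi$ and $G\proj_U$, which determine $y$, the
vector $u=(G\proj_{U^\perp})^\top y$ has law
$\mathcal N(0,\norm y^2\proj_{U^\perp})$.

Let $R_1,R_2,R_3,R_4$ be orthogonal maps of $U,U^\perp,W,W^\perp$, and put
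$R\equiv R_1\oplus R_2$ and $S\equiv R_3\oplus R_4$. The pair $(SGR^\top,S\xi)$ has the
same law as $(G,\xi)$. Its decomposition \eqref{eqn:ls} is
\[
S\xi=(SGR^\top)Rx+Sl+Sy,\qquad\text{with}\quad(SGR^\top)^\top Sy=Ru.
\]
Hence $(R_1x,R_2u,R_3l,R_4y)$ has the same law as $(x,u,l,y)$. This remains true when
the $R_i$ are Haar distributed, independently of each other and of $(G,\xi)$. So the
four directions are independent, and each is uniform on the unit sphere of its space
(or is $0$ if that space is $\{0\}$). The same description applies to the four
Gaussian components.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the regime of small $\delta(K)$}

Suppose that $\Delta(K,L)\leq-6\sqrt t$. Apply Proposition \ref{prop:cover} to the
matrix $G^\top$ and the cones $L^\circ\subset\R^m$ and $K^\circ\subset\R^n$. Here the
quantity \eqref{def:Delta} becomes
\[
\sqrt{\delta(L^\circ)}-\sqrt{n-\delta(K^\circ)}=-\Delta(K,L)\geq6\sqrt t,
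\]
so $G^\top L^\circ+K^\circ=\R^n$ with probability at least $1-e^{-t}$. On this event,
any $x\in K\cap G^{-1}L$ can be written as $x=G^\top y+u$ with $y\in L^\circ$ and
$u\in K^\circ$, and then
\[
\norm x^2=\iprod{Gx}{y}+\iprod xu\leq0.
\]
Thus $K\cap G^{-1}L=\{0\}$, and so $L\cap GK=G(K\cap G^{-1}L)=\{0\}$. \qed

\subsection{Proof of Theorem \ref{thm:main}: the regime of large $\delta(K)$}

Suppose that $\Delta(K,L)\geq6\sqrt t$. Let $L'\equiv L$ if $L$ is not a subspace.
Otherwise let $L'$ be a closed half-space of $L$ with $0$ on its boundary, so that
$\delta(L')=\delta(L)-1/2$. In both cases there is some $v\in L'$ with $-v\notin L'$,
and
\[
\Delta(K,-L')=\Delta(K,L')\geq\Delta(K,L)-1\geq5\sqrt t.
\]
By Proposition \ref{prop:cover}, $GK-L'=\R^m$ with probability at least $1-e^{-t}$.
On this event $v=Gx-l$ for some $x\in K$ and $l\in L'$. Then $Gx=v+l$ belongs to $L$,
and it is non-zero because $-v\notin L'$. Thus $Gx$ is a non-zero point of
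$L\cap GK$, and $x$ is a non-zero point of $K\cap G^{-1}L$. \qed

\subsection{Proof of Corollary \ref{cor:escape}}

Take $n=\ell$ and $K=\R^\ell$ in Theorem \ref{thm:main}. Then $\delta(K)=\ell$, and
by rotation invariance $GK$ has the law of $V$. \qed

\end{document}
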